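\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=28mm,top=26mm,bottom=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\widehat{\mathbb{C}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
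\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The critical curve for anomalous localized resonance,\\
and cores that have none}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the planar equation $\nabla\cdot((A+i\eta)\nabla u)=f$, where
$A=-1$ in a shell and $A=1$ in its core and in the surrounding matrix. We ask
for which sources the dissipation is unbounded as $\eta\to0$. For concentric
circles of radii $1$ and $R$, the dividing line is the circle of radius
$R^{3/2}$. We find a sharp threshold for this law to survive a change of the
core. If Schwarz reflection in the boundary of the core reaches at least
halfway across the shell, in the conformal sense, then the law holds exactly
in conformal coordinates. If any smaller fraction is prescribed, a generic
core has no critical radius at all: every nontrivial source resonates, however
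far away it is. The same is true for a generic smooth core. Such cores can be
real-analytic and arbitrarily close to the unit disk.

\medskip
{\bf MSC:} 35Q60, 35P05, 30C20

\medskip
{\bf Keywords:} anomalous localized resonance, cloaking, Schwarz reflection,
lemniscates
\end{abstract}

\section{Introduction}

Anomalous localized resonance was discovered in a coated circular cylinder
\cite{NMM}, where it can hide sources placed near the coating \cite{MN}. This
paper is about the way the effect depends on the shape of the core.

We use the formulation of Kohn, Lu, Schweizer and Weinstein \cite{KLSW}. Let
$\Sigma$ and $D$ be bounded Lipschitz Jordan domains with
$\overline\Sigma\subset D$. We call $\Sigma$ the core and
$\Omega=D\setminus\overline\Sigma$ the shell. The main case is the disk
$D=B_R$ centered at the origin. For $\eta>0$, let $u_\eta$ be the solution
with square integrable gradient of
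\begin{equation}\label{eq:pde}
  \nabla\cdot\big((A+i\eta)\nabla u_\eta\big)=f\quad\text{on }\R^2,
  \qquad
  A=\begin{cases}-1&\text{in }\Omega,\\ +1&\text{elsewhere.}\end{cases}
\end{equation}
A \emph{source} is a distribution $f=\Delta F$ whose potential $F$ is real,
satisfies $\nabla F\in L^2(\R^2)$, and is harmonic near $\overline D$. It is
\emph{nontrivial} if $F$ is not constant in $D$. For $D=B_R$, every nonzero
$L^2$ density with mean zero on a circle $\del B_q$, $q>R$, is a nontrivial
source. The dissipated power is
\[
  E_\eta=\frac\eta2\int_{\R^2}|\nabla u_\eta|^2 .
\]

\begin{definition}[Resonance]
A source is \emph{resonant} if $\limsup_{\eta\to0}E_\eta=\infty$, and
\emph{non-resonant} if not. Its \emph{growth exponent} is
$\gamma(f)=\limsup_{\eta\to0}\log E_\eta/\log(1/\eta)$.
\end{definition}

One always has $\gamma(f)\le1$. The link with cloaking is that a resonant
source must be rescaled by $E_\eta^{-1/2}$ to have bounded power, and the
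rescaled field may then be invisible from far away.

For $\Sigma=B_1$ and $D=B_R$, sources beyond the radius $R^{3/2}$ are
non-resonant, and typical sources inside that radius are resonant
\cite{MN,ACKLM}. In \cite[Theorem 3.4]{KLSW} it is shown that, for any $C^2$
core in $B_1$, each circle of radius $q\in(R,R^{3/2})$ carries a resonant
source. Non-resonance is proved there when the core is a disk close to $B_1$
and $q>R^3$ \cite[Theorem 5.3]{KLSW}. The authors ask whether the radial
picture is a general one. We address the following form of their question.

\medskip
\noindent\textbf{Question:} \textit{For which cores is there a curve
separating the resonant source positions from the non-resonant ones, and which
curve is it?}
\medskip

Several geometries have been settled since. Yu and Lim \cite{YL} reduce
eccentric circles to concentric ones by a M\"obius map. Chung, Kang, Kim and
Lee \cite{CKKL} solve the case of confocal ellipses, and find that the formula
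for the critical ellipse changes once the shell is thick. Nguyen \cite{Ng}
treats doubly complementary media, in which the whole shell can be reflected
both into the matrix and into the core. For these he proves resonance near the
shell, non-resonance far from it, and cloaking. Recently Alexopoulos \cite{Al}
classified the response to a dipole for shells generated by the map
$w+\eps w^{-2}$ with $\eps$ small, also allowing the shell to be detuned. In
each of these settings there is a region where sources do not resonate.

Our answer is phrased in conformal coordinates. Let $\Psi$ map an annulus
$\{1<|w|<\rho\}$ conformally onto $\Omega$, with the unit circle $\T$
corresponding to $\del\Sigma$. If $D=B_R$, reflection in $\del B_R$ continues
$\Psi$ to $\{1<|w|<\rho^2\}$, with values in the Riemann sphere $\Sph$. Put
\[
  \Gamma_\tau=\Psi(\{|w|=\rho^\tau\}),
\]
and let $D_\tau\subset\Sph$ be the side of $\Gamma_\tau$ that contains the
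curves with smaller index. Thus $D_0=\Sigma$ and $D_1=D$. In the radial case,
$\Gamma_{3/2}$ is the critical circle.

\begin{definition}[Reflection depth]\label{def:reflect}
Let $0<t\le1$. The core is \emph{$t$-reflecting} if $\Psi$ extends to an
injective holomorphic function on $\{\rho^{-t}<|w|<\rho\}$.
\end{definition}

This says that Schwarz reflection in $\del\Sigma$ carries the inner fraction
$t$ of the shell into the core. Every core with analytic boundary is
$t$-reflecting for some $t>0$. For $D=B_R$ we prove the following.
\begin{enumerate}
\item[(i)] For every core, $E_\eta$ is bounded below by the power of the
radial problem written in the coordinate $w$. A source resonates whenever its
potential cannot be continued harmonically from $D$ to $D_{3/2}$
(Theorem~\ref{thm:lower}).
\item[(ii)] If the core is $\frac12$-reflecting, then $\Gamma_{3/2}$ is
exactly the critical curve: no source supported outside $D_{3/2}$ resonates.
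For $t>\frac12$ we characterize all resonant sources and obtain cloaking
(Theorem~\ref{thm:upper} and Proposition~\ref{prop:cloak}).
\item[(iii)] Let $t<\frac12$. For a generic $t$-reflecting core, in the sense
of Baire, \emph{every} nontrivial source is resonant, with
$\gamma(f)\ge1-2t$. This exponent is sharp (Theorem~\ref{thm:generic}).
\item[(iv)] For a generic $C^\infty$ core, every nontrivial source has the
largest possible exponent $\gamma(f)=1$ (Theorem~\ref{thm:generic}).
\end{enumerate}

So the hypothesis in (ii) cannot be weakened to any $t<\frac12$, even if one
only wants non-resonance for very distant sources. In particular, the
non-resonance theorem of \cite{KLSW} does not extend from disks to all
analytic cores $C^\infty$-close to the unit disk. To our knowledge, (iii) and
(iv) give the first cores for which no source position is non-resonant.

We prove (i) and (ii) for a class of outer boundaries that is wider than
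circles. This class contains the shells of \cite{CKKL} and \cite{Al}. For
confocal ellipses, $t=\frac12$ is exactly the thickness at which the formula
of \cite{CKKL} changes. For the isotropic coefficient in \eqref{eq:pde}, the
double complementarity of \cite{Ng} corresponds to $t=1$.

The proofs use the two variational principles of \cite{KLSW}, which have their
origin in \cite{CG}, and the splitting into low and high frequencies made
there. The idea of composing the reflections in the two interfaces is taken
from Nguyen \cite{Ng}. For (iii) and (iv) we use an observation of Melnikov
\cite[Theorem 2.1]{EKS}: on a lemniscate $|U|=1$, the function $\overline U$
equals $1/U$, so that lemniscates carry exact plasmons. The new step is to
choose the lemniscate so that a plasmon of very high order is coupled to a
prescribed field of low order.

Some questions are left open. We do not decide what happens for a given core
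that is not $\frac12$-reflecting, such as a square. Genericity is meant in the
sense of category and not of measure. The blow-up in (iii) and (iv) is
obtained along sequences $\eta_j\to0$, as in the definition of resonance.

\paragraph{Notation.} We identify $\R^2$ with $\C$ and write $\Phi=\Psi^{-1}$.
A function of $w$ is regarded as a function of $z$ through $w=\Phi(z)$. For
real or complex $u$ we put $\|u\|_G=\|\nabla u\|_{L^2(G)}$ and
$\|u\|=\|u\|_{\R^2}$. The space $\dot H^1$ consists of the functions with
$\|u\|<\infty$, and $\la\cdot,\cdot\ra$ is its scalar product. The Dirichlet
integral is conformally invariant, and single points are removable for it, so
we work on $\Sph$ when convenient. Unless stated otherwise, $c$ and $C$ denote
positive constants that depend only on the geometry.

\section{The variational principles in complex form}

\subsection{Shells and sources in conformal coordinates}

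\begin{definition}\label{def:admissible}
The shell is \emph{admissible} if $\Psi$ extends to a continuous injective map
from $\{1\le|w|\le\rho^2\}$ to $\Sph$, conformal in the interior, such that
$\Gamma_2$ is a Lipschitz curve.
\end{definition}

If $D=B_R$, every core gives an admissible shell, because $\Gamma_2$ is the
mirror image of $\del\Sigma$. The region between two level curves of an
exterior conformal map is also admissible. \emph{All shells below are
admissible.}

Definition~\ref{def:reflect} has an equivalent form. The core is
$t$-reflecting if and only if
\begin{equation}\label{eq:schwarz}
  \begin{gathered}
  \text{there is an injective antiholomorphic map }
  \sigma:D_t\setminus\overline\Sigma\to\Sigma\\
  \text{that extends continuously to $\del\Sigma$ as the identity.}
  \end{gathered}
\end{equation}
Indeed, the formula $\sigma(\Psi(w))=\Psi(1/\bar w)$ defines $\sigma$ from the
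extension of $\Psi$. By Morera's theorem it also defines the extension from
$\sigma$.

For a Laurent series $k=\sum_{n\in\Z}k_nw^n$ we set
\[
  [k]_\tau^2=\sum_{n\in\Z}|n|\,|k_n|^2\rho^{2\tau n}.
\]
This is the $H^{1/2}$ seminorm on the circle $|w|=\rho^\tau$, and we use it
for any smooth function on that circle. We need two facts about it.

First, if $k$ is holomorphic in $\cA=\{\rho^{\tau_1}<|w|<\rho^{\tau_2}\}$,
then $\|k\|_\cA^2=2\pi\sum n|k_n|^2(\rho^{2\tau_2n}-\rho^{2\tau_1n})$. Hence
\begin{equation}\label{eq:annulus}
  c\,([k]_{\tau_1}+[k]_{\tau_2})\le\|k\|_\cA
  \le C\,([k]_{\tau_1}+[k]_{\tau_2}).
\end{equation}
Second, for fixed $\tau\in[0,2]$,
\begin{equation}\label{eq:extension}
  \text{$k|_{\Gamma_\tau}$ is the trace of some $e\in\dot H^1$ with }
  \|e\|\le C[k]_\tau .
\end{equation}
To see this, extend $k$ by the Poisson integral to an annulus on one side of
the circle $|w|=\rho^\tau$. Transplant the result by $\Psi$ to a Lipschitz
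domain, and apply the Sobolev extension theorem.

Given a source, we choose $\cF\in\dot H^1$ that is holomorphic near
$\overline D$ and satisfies $\Re\cF=F$ and $\|\cF\|\le C\|F\|$. Its imaginary
part is an extension of the harmonic conjugate of $F$. In the shell and
slightly beyond it,
\[
  \cF=\sum_{n\in\Z}b_nw^n .
\]
We define
\begin{equation}\label{eq:model}
  m_n=n|b_n|^2\rho^{3n}\quad(n\ge1),\qquad
  M_\eta=\sum_{n\ge1}\frac{m_n}{\eta\rho^n+(\eta\rho^n)^{-1}} .
\end{equation}
Up to constant factors and a term $O(\eta)$, $M_\eta$ is the power in the
radial case. Suppose that $F|_D$ continues harmonically to $D_\tau$, where
$1\le\tau\le2$, and keep the name $F$ for the continuation. Since $D_\tau$ is
simply connected, $\cF|_D$ continues too, and \eqref{eq:annulus} gives
\begin{equation}\label{eq:coeff}
  \sum_{n\ge1}m_n\rho^{(2\tau-3)n}\le[\cF]_\tau^2\le C\|F\|_{D_\tau}^2 .
\end{equation}

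\subsection{The primal and dual bounds}

For a complex function $\cV\in\dot H^1$ we put
\[
  J\cV=\begin{cases}2\,\dbar\cV&\text{where }A=1,\\
  -2\,\dbar\,\overline\cV&\text{where }A=-1,\end{cases}
  \qquad
  Q_\eta(\cV)=\eta\|\cV\|^2+\frac1\eta\|J\cV\|_{L^2}^2 .
\]
Thus $J\cV=0$ means that $\cV$ is holomorphic in the core and the matrix and
antiholomorphic in the shell. The next lemma restates
\cite[Lemmas 2.1 and 2.2]{KLSW} in the form we need.

\begin{lemma}\label{lem:var}
For $0<\eta\le1$ and every complex $\cV\in\dot H^1$,
\begin{align}
  2E_\eta&\le\eta\|\cV\|^2+\frac1\eta\|J\cV-2\dbar\cF\|_{L^2}^2,
  \label{eq:primal}\\
  \Big|\oint_{\del D}\cV\,d\cF\Big|^2&\le12\,E_\eta\,Q_\eta(\cV).
  \label{eq:dual}
\end{align}
\end{lemma}

\begin{proof}
On $\dot H^1$ modulo constants, define the self-adjoint operator $T$ by
$\la Tu,v\ra=\int A\nabla u\cdot\nabla\bar v$. Its norm is at most $1$, and
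\eqref{eq:pde} reads $(T+i\eta)u_\eta=F$. With $K=\eta+\eta^{-1}T^2$ we
therefore have
\begin{equation}\label{eq:spectral}
  2E_\eta=\la K^{-1}F,F\ra,\qquad
  \tfrac12\eta\|F\|^2\le2E_\eta\le\eta^{-1}\|F\|^2 .
\end{equation}
Write $\cV=v+i\chi$ and $\nabla^\perp\chi=(\del_2\chi,-\del_1\chi)$. As a
vector field, $J\cV=A\nabla v-\nabla^\perp\chi$. Its orthogonal projection
onto gradients is $\nabla Tv$. Likewise, the projection of $2\dbar\cF$ is
$\nabla F$. Hence
\begin{equation}\label{eq:proj}
  \|Tv\|\le\|J\cV\|_{L^2},\qquad \|F-Tv\|\le\|J\cV-2\dbar\cF\|_{L^2}.
\end{equation}

\smallskip\noindent\emph{The primal bound.} Let $\psi=K^{-1}F$, so that
$\eta\|\psi\|^2+\eta^{-1}\|T\psi\|^2=2E_\eta$. By the Cauchy--Schwarz
inequality,
\[
  2E_\eta=\la v,T\psi\ra+\la F-Tv,\psi\ra
  \le\big(\eta\|v\|^2+\eta^{-1}\|F-Tv\|^2\big)^{1/2}(2E_\eta)^{1/2}.
\]
Together with \eqref{eq:proj}, this gives \eqref{eq:primal}.

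\smallskip\noindent\emph{The dual bound.} We have
$\la F,v\ra^2\le\la K^{-1}F,F\ra\la Kv,v\ra\le2E_\eta Q_\eta(\cV)$. Since $F$
is harmonic in $D$,
\[
  \int_D\nabla F\cdot\nabla v=\oint_{\del D}v\,d\Im\cF .
\]
Outside $D$ we have $\nabla v=\nabla^\perp\chi+J\cV$, and
\[
  \int_{\R^2\setminus D}\nabla F\cdot\nabla^\perp\chi
  =-\int_D\nabla F\cdot\nabla^\perp\chi=\oint_{\del D}\chi\,dF .
\]
Adding the two contributions, we find
\[
  \la F,v\ra=\Im\oint_{\del D}\cV\,d\cF
  +\int_{\R^2\setminus D}\nabla F\cdot J\cV .
\]
By \eqref{eq:spectral}, the last integral has modulus at most
$\|F\|(\eta Q_\eta)^{1/2}\le2(E_\eta Q_\eta)^{1/2}$. Thus
$|\Im\oint\cV\,d\cF|\le(2+\sqrt2)(E_\eta Q_\eta)^{1/2}$. Multiplying $\cV$ by
a constant of modulus one does not change $Q_\eta(\cV)$, and \eqref{eq:dual}
follows.
\end{proof}

\begin{remark}\label{rem:loss}
\rm In \cite{ACKLM,CKKL,Ng,Al} the loss is confined to the shell. This does
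not affect which sources resonate. Give the shell the coefficient
$-1+d+i\eta$, with real $d=O(\eta)$, and keep the value $1$ elsewhere. The
operator becomes $T+\frac12(d+i\eta)(1-T)$. The power
$\eta\int_\Omega|\nabla u|^2$ is then the integral of
\[
  \frac{\eta(1-\lambda)/2}{|\lambda+\frac12(d+i\eta)(1-\lambda)|^2}
\]
against the spectral measure of $F$, while $2E_\eta$ is the integral of
$\eta/(\lambda^2+\eta^2)$. For small $\eta$, these two functions are
comparable on $|\lambda|\le\frac12$, and both are $O(\eta)$ on the rest of
$[-1,1]$.
\end{remark}

\section{Resonance for an arbitrary core}

\begin{theorem}[Any core $\implies$ Resonance inside $\Gamma_{3/2}$]
\label{thm:lower}
For every source and every $0<\eta\le1$,
\[
  E_\eta\ge c\,M_\eta .
\]
In particular, the source is resonant if $\sup_nm_n=\infty$. This is the case
whenever $F|_D$ has no harmonic continuation to $D_{3/2}$.
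\end{theorem}

\noindent\textit{Remark.} The last assertion is close to
\cite[Theorem 2]{Ng}, read in the coordinate $w$. We include a direct proof
because the quantitative bound is needed to match Theorem~\ref{thm:upper}.

\begin{proof}
\emph{Step 1. The comparison function.} Let $k=\sum_{n=1}^Lc_nw^{-n}$. We set
\[
  \cV=k(w)\quad\text{in }D_2\setminus D,\qquad
  \cV=k(\rho^2/\bar w)\quad\text{in }\Omega .
\]
These agree on $\del D$. Using \eqref{eq:extension}, we extend $\cV$ to
$\Sigma$ and to $\Sph\setminus D_2$, in each case with Dirichlet norm at most
$C[k]_2$. The function $J\cV$ vanishes outside these two regions. Since
$[k]_2\le[k]_1$, \eqref{eq:annulus} gives
\[
  Q_\eta(\cV)\le C\sum_{n=1}^Ln|c_n|^2
  \big(\eta\rho^{-2n}+\eta^{-1}\rho^{-4n}\big),
  \qquad
  \oint_{\del D}\cV\,d\cF=2\pi i\sum_{n=1}^Lnc_nb_n .
\]

\smallskip\noindent\emph{Step 2. Choice of the coefficients.} Take
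$c_n=\bar b_n/(\eta\rho^{-2n}+\eta^{-1}\rho^{-4n})$. Both sums above then
equal the $L$-th partial sum $S_L$ of $M_\eta$. Inequality \eqref{eq:dual}
yields $S_L^2\le CE_\eta S_L$, and we let $L\to\infty$.

For $\eta=\rho^{-n}$ we obtain $E_\eta\ge c\,m_n/2$. Finally, if $m_n$ is
bounded, then $\sum b_nw^n$ converges for $1<|w|<\rho^{3/2}$ and continues
$\cF|_D$ to $D_{3/2}$.
\end{proof}

\begin{proposition}[Sources on circles]\label{prop:circles}
Let $D=B_R$ and $q_*=\sup\{|z|:z\in D_{3/2}\}\in(R,\infty]$. Every circle
$\del B_q$ with $R<q<q_*$ carries a resonant $L^2$ density. If $R>1$ and
$\Sigma\subsetneq B_1$, then $\overline{B_{R^{3/2}}}\subset D_{3/2}$, so that
$q_*>R^{3/2}$.
\end{proposition}

\begin{proof}
Take the density $\sum_j2^{-j}\cos(2^j\theta)$. In $B_q$ its potential is the
real part of a Hadamard gap series, whose natural boundary is $\del B_q$. Some
path in $D_{3/2}$ leads from $0$ across $\del B_q$, and the series cannot be
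continued along it. Theorem~\ref{thm:lower} applies.

Now let $\ell=\log|\Phi|/\log\rho$. If $\Sigma\subsetneq B_1$, the maximum
principle gives $\ell>\log|z|/\log R$ on $1<|z|<R$. Hence $\ell>\frac12$ for
$R^{1/2}\le|z|<R$. Since $\ell(R^2/\bar z)=2-\ell(z)$, we get $\ell<\frac32$
for $R<|z|\le R^{3/2}$.
\end{proof}

\section{Non-resonance for reflecting cores}

\subsection{A gluing lemma}

Without loss, the field in the core is the field of the matrix evaluated at
$\rho^2w$. This suggests attaching the core directly to a part of the matrix.

\begin{lemma}\label{lem:glue}
Let the core be $t$-reflecting, and put
$G=\Sph\setminus\overline{D_{2-t}}$. For every $k$ holomorphic in $|w|>1$,
there are holomorphic functions $V$ on $G$ and $W$ on $\Sigma$ such that
\begin{equation}\label{eq:glue}
  W(w)=k(\rho^2w)+V(\rho^2w)\qquad\text{for }\rho^{-t}<|w|<1,
\end{equation}
and
\[
  \|V\|_G\le C[k]_{2-t},\qquad\|W\|_\Sigma\le C([k]_{2-t}+[k]_2).
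\]
\end{lemma}

\begin{proof}
For $\rho^{-t}<|w|<1$, identify the point $\Psi(w)\in\Sigma$ with the point
$\Psi(\rho^2w)\in G$. This produces a Riemann surface $X=\Sigma\cup G$, in
which $\cA=\Sigma\cap G$ is an annulus. We use on $\cA$ the coordinate of $G$,
so that $\cA=\{\rho^{2-t}<|w|<\rho^2\}$. A middle circle of $\cA$ cuts $X$
into two closed disks. By the uniformization theorem, $X$ is conformally
equivalent to $\Sph$.

Let $e$ be an extension of $k|_{\Gamma_{2-t}}$ to $G$ as in
\eqref{eq:extension}. For $g\in L^2(\C)$, the equation $\dbar Z=g$ has a
solution with $\|Z\|=2\|g\|_{L^2}$, as the Fourier transform shows. In a
uniformizing coordinate on $X$, we can therefore solve
\[
  \dbar Z={\bf 1}_G\,\dbar e,\qquad\|Z\|_X\le C\|e\|_G\le C[k]_{2-t}.
\]
Then $V=Z-e$ is holomorphic in $G$ and satisfies the stated bound.

The function $k-e$ belongs to $H^1$ of the annulus
$\{\rho^{2-t}<|w|<\rho^2\}$ and has trace zero on the inner circle. It is thus
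a limit in $H^1$ of smooth functions that vanish near this circle. Extended by
zero, these functions are smooth on $\Sigma$. By conformal invariance and the
Poincar\'e inequality, they converge in $H^1_{\rm loc}(\Sigma)$. It follows
that
\[
  W=Z+{\bf 1}_\cA(k-e)
\]
belongs to $H^1_{\rm loc}(\Sigma)$, with
$\dbar W=\dbar Z-{\bf 1}_\cA\dbar e=0$. So $W$ is holomorphic in $\Sigma$. On
$\cA$ we have $W=k+V$, which is \eqref{eq:glue}. The bound for $W$ follows
from \eqref{eq:annulus}.
\end{proof}

\subsection{The critical curve}

\begin{theorem}[Depth $t\ge\frac12$ $\implies$ The critical curve is
$\Gamma_{3/2}$]\label{thm:upper}
Let the core be $t$-reflecting, $0<t\le1$. For $0<\eta\le1$, let $N$ be the
largest integer with $\eta\rho^N\le1$. Then every source satisfies
\begin{equation}\label{eq:upper}
  c\,M_\eta\le E_\eta\le C\,M_\eta
  +C\,\eta^{2t-1}\Big(\|F\|^2+\sum_{n=1}^Nm_n\rho^{(1-2t)n}\Big).
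\end{equation}
This has the following consequences.
\begin{enumerate}
\item[(a)] If $t\ge\frac12$, a source is non-resonant whenever $F|_D$
continues harmonically to $D_{3/2}$ with finite Dirichlet integral. This holds
for every source supported in $\R^2\setminus D_{3/2}$.
\item[(b)] If $t>\frac12$, a source is resonant if and only if
$\sup_nm_n=\infty$.
\item[(c)] If $t\le\frac12$ and $F$ is harmonic in $D_{2-t}$, then
$E_\eta\le C\eta^{2t-1}\|F\|^2$.
\end{enumerate}
\end{theorem}

\noindent\textit{Remark.} For $D=B_R$ and a $\frac12$-reflecting core, part
(a) and Proposition~\ref{prop:circles} show that $q_*$ is the exact critical
radius for sources on circles.

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. For the upper bound we construct a
comparison function for \eqref{eq:primal}.

\medskip\noindent\emph{Step 1a. Splitting the source.} Write
\[
  k=\sum_{n\le N}b_nw^n,\qquad k^\high=\sum_{n>N}b_nw^n .
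\]
The function $k$ is holomorphic in $|w|>1$. For $1\le\tau\le2$, the terms with
$n<0$ contribute at most $[\cF]_1^2\le C\|F\|^2$ to $[k]_\tau^2$. Hence
\begin{equation}\label{eq:k}
  [k]_\tau^2\le C\|F\|^2+\sum_{n=1}^Nm_n\rho^{(2\tau-3)n},\qquad
  [k^\high]_1^2=\sum_{n>N}m_n\rho^{-n}.
\end{equation}
Also $[k]_1+[k^\high]_1\le C\|F\|$. We abbreviate $\Lambda=[k]_{2-t}$.

\smallskip\noindent\emph{Step 1b. Splitting the scattered field.} Let $V$ and
$W$ be given by Lemma~\ref{lem:glue}. Expand $V=\sum a_nw^n$ on
$\rho^{2-t}<|w|<\rho^2$. By \eqref{eq:annulus},
$[V]_{2-t}+[V]_2\le C\Lambda$. Put
\[
  V^\low=\sum_{n\ge-N}a_nw^n,\qquad V^\high=\sum_{n<-N}a_nw^n .
\]
The first series converges for $0<|w|<\rho^2$ and the second for
$|w|>\rho^{2-t}$. The function $V^\low=V-V^\high$ is continuous up to
$|w|=\rho^2$. Since $\rho^{-N-1}<\eta\le\rho^{-N}$, comparison term by term
gives
\begin{equation}\label{eq:V}
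  \begin{gathered}
  {}[V^\high]_2\le\rho^{-t(N+1)}[V]_{2-t}\le C\eta^t\Lambda,\\
  [V^\low]_1\le\rho^{(1-t)N}[V]_{2-t}\le C\eta^{t-1}\Lambda,\qquad
  [V^\low]_2\le C\Lambda .
  \end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 1c. The comparison function.} By
\eqref{eq:extension}, choose $e_0,e_1,e_2\in\dot H^1$ with
\[
  e_0=V^\high(\rho^2w)\ \text{ on }\Gamma_0,\qquad
  e_1=k^\high\ \text{ on }\Gamma_1,\qquad
  e_2=V^\high\ \text{ on }\Gamma_2,
\]
such that $\|e_0\|+\|e_2\|\le C\eta^t\Lambda$ and
$\|e_1\|\le C[k^\high]_1$. Define
\[
  \cV=\begin{cases}
    W-e_0&\text{in }\Sigma,\\
    (k+V^\low)(\rho^2/\bar w)&\text{in }\Omega,\\
    \cF-e_1+V^\low&\text{in }D_2\setminus D,\\
    \cF-e_1+V-e_2&\text{in }\Sph\setminus D_2 .
  \end{cases}
\]
On $\Gamma_0$ we have $\rho^2/\bar w=\rho^2w$, so the traces agree by
\eqref{eq:glue}. On $\Gamma_1$ we have $\rho^2/\bar w=w$ and $\cF-e_1=k$. On
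$\Gamma_2$ we have $V-e_2=V^\low$. Hence $\cV\in\dot H^1$.

\medskip\noindent\emph{Step 2. Estimate of the energy.} In the shell, $\cV$ is
antiholomorphic, and $\dbar\cF=0$ in $D$. So only $e_0$, $e_1$ and $e_2$
contribute to $J\cV-2\dbar\cF$, and
\[
  \|J\cV-2\dbar\cF\|_{L^2}\le C\big(\eta^t\Lambda+[k^\high]_1\big).
\]
From Lemma~\ref{lem:glue}, \eqref{eq:annulus} and \eqref{eq:V} we obtain
\[
  \|\cV\|\le C\big(\|F\|+[k]_2+\eta^{t-1}\Lambda\big).
\]
Now \eqref{eq:primal} and \eqref{eq:k} yield
\[
  E_\eta\le C\Big(\eta\|F\|^2+\sum_{n=1}^Nm_n\,\eta\rho^n
  +\sum_{n>N}\frac{m_n}{\eta\rho^n}+\eta^{2t-1}\Lambda^2\Big).
\]
Since $\min(x,1/x)\le2/(x+1/x)$, the two sums together are at most $2M_\eta$.
Using $\eta\le\eta^{2t-1}$, and \eqref{eq:k} with $\tau=2-t$, we arrive at
\eqref{eq:upper}.

\medskip\noindent\emph{Step 3. The consequences.} We have
$M_\eta\le C\sup_nm_n$, which gives (b). In case (a), $\sum m_n<\infty$ by
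\eqref{eq:coeff}. In case (c), \eqref{eq:coeff} gives
$\sum m_n\rho^{(1-2t)n}\le C\|F\|^2$. Moreover
$M_\eta\le\sum m_n(\eta\rho^n)^{2t-1}\le\eta^{2t-1}\sum m_n$.
\end{proof}

\begin{remark}[Dipoles]\label{rem:dipole}
\rm Let $f$ be a directional derivative of a small radial bump function with
nonzero integral, centered at $z_0\in\Gamma_\tau$, where $1<\tau<2$. Then
$\cF$ is a multiple of $1/(z-z_0)$ in $D$, up to an additive constant. Its
continuation to $1<|w|<\rho^2$ has a single simple pole, so
$m_n\asymp n\rho^{(3-2\tau)n}$ for large $n$. For a $\frac12$-reflecting core,
the dipole is therefore resonant exactly when $z_0\in\overline{D_{3/2}}$. For
$\tau<\frac32$, \eqref{eq:upper} with $t=\frac12$ gives the rate
\[
  E_\eta\asymp\eta^{2\tau-3}\log(1/\eta)\qquad\text{as }\eta\to0 .
\]
\end{remark}

\begin{remark}[Examples]
\rm The hypothesis $t\ge\frac12$ can be checked in explicit geometries.
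\begin{enumerate}
\item Any disk compactly contained in $B_R$ is $1$-reflecting, since $\Psi$ is
a M\"obius map. This replaces the condition $q>R^3$ of
\cite[Theorem 5.3]{KLSW} by the exact one, in agreement with \cite{YL}.

\item An ellipse centered in $B_R$, with semi-axes $b<a<R$, is
$\frac12$-reflecting if
\[
  R\,(a^2-b^2)\le4ab^2 .
\]
To prove this, let $d^2=a^2-b^2$ and $r=(a+b)/d$, and write
$z=\frac d2(\zeta+1/\zeta)$. The reflection $\zeta\mapsto r^2/\bar\zeta$ is
injective and takes values in the core for $r<|\zeta|<r^2$. The ellipse
$|\zeta|=r^2$ has minor semi-axis $2ab/d$. On the other hand,
$D_{1/2}\subset B_{\sqrt{aR}}$ by the maximum principle. So
\eqref{eq:schwarz} holds if $\sqrt{aR}\le2ab/d$. For $a=1$ and $R=2$, this
allows all aspect ratios up to $\sqrt3$.

\item For confocal ellipses with elliptic radii $\xi_i<\xi_e$, the core is
$\frac12$-reflecting exactly when $\xi_e\le3\xi_i$. The curve $\Gamma_{3/2}$
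has elliptic radius $(3\xi_e-\xi_i)/2$. This is the thin case of \cite{CKKL}.

\item If the shell is the image of $\{r<|\zeta|<1\}$ under
$\zeta+\eps\zeta^{-2}$, the core is $\frac12$-reflecting for
$2|\eps|\le r^{9/2}$. When the detuning is at most of the order of the loss,
as in Remark~\ref{rem:loss}, \cite{Al} assumes $2|\eps|<r^5$ and
$|\eps|<r^3/16$. Stronger detuning is treated in \cite{Al} and not here.
\end{enumerate}
\end{remark}

\subsection{Cloaking}

The bound \eqref{eq:upper} also shows where the rescaled field vanishes. For
the shells of \cite{Al} the same curve was found there, and shown to be
optimal. The comparison of $u_\eta$ with $u_{2\eta}$ below follows a device
from \cite{Ng}.

\begin{proposition}[Depth $t>\frac12$ $\implies$ Cloaking outside
$\Gamma_{3/2}$]\label{prop:cloak}
Let the core be $t$-reflecting with $t>\frac12$, and let $f$ be resonant. Put
$E^*_\eta=\max_{\eta\le\eta'\le1}E_{\eta'}$. For every $\tau\in(\frac32,2]$,
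\[
  \|u_\eta\|_{\R^2\setminus D_\tau}\big/\sqrt{E^*_\eta}\to0
  \qquad\text{as }\eta\to0 .
\]
\end{proposition}

\noindent\textit{Remark.} There is always a sequence $\eta_j\to0$ with
$E_{\eta_j}=E^*_{\eta_j}\to\infty$. For a dipole in $D_{3/2}$,
Remark~\ref{rem:dipole} gives $E^*_\eta\asymp E_\eta$, so no subsequence is
needed.

\begin{proof}
We may assume that $\delta=2\tau-3<2t-1$. Let $G=\R^2\setminus D_\tau$. Given
a real vector field $\xi$ with $\|\xi\|_{L^2(G)}\le1$, define $F'$ by
$\la\varphi,F'\ra=\int_G\nabla\varphi\cdot\xi$. Then $\|F'\|\le1$, and $F'$ is
harmonic in $D_\tau$. By \eqref{eq:coeff}, its coefficients satisfy
$m_n'\le C\rho^{-\delta n}$. By \eqref{eq:upper}, its power satisfies
$E'_\eta\le C\eta^\delta$.

Since $u_\eta-u_{2\eta}=i\eta(T+2i\eta)^{-1}u_\eta$, we have for
$\eta\le\frac12$
\[
  |\la u_\eta-u_{2\eta},F'\ra|
  \le\eta\,\|u_\eta\|\,\|(T-2i\eta)^{-1}F'\|=(2E_\eta E'_{2\eta})^{1/2}.
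\]
Taking the supremum over $\xi$ gives
$\|u_\eta-u_{2\eta}\|_G\le C\eta^{\delta/2}E_\eta^{1/2}$. Fix
$\eta_0\le\frac12$, and add these bounds for $\eta,2\eta,4\eta,\dots$ until
$\eta_0$ is reached. As $\|u_{\eta'}\|\le\|F\|/\eta'$, we find
\[
  \|u_\eta\|_G\le\|F\|/\eta_0+C\eta_0^{\delta/2}\sqrt{E^*_\eta}.
\]
Divide by $\sqrt{E^*_\eta}$, let $\eta\to0$, and then let $\eta_0\to0$.
\end{proof}

\section{Cores without a critical radius}

In this section $D=B_R$. Let $\cC_t$ be the set of $t$-reflecting cores, with
the Hausdorff distance between their boundaries as metric. Let $\cS$ be the
set of smooth embeddings $\T\to B_R$, with the $C^\infty$ topology. We
identify an embedding with the core that it bounds. Being open in a Fr\'echet
space, $\cS$ is a Baire space.

\subsection{Lemniscate cores}

The construction is easiest to see for the unit disk. Replace it by the
component of $\{|z^{-n}+\eps z^p|>1\}$ that contains $0$. The new boundary
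carries an exact plasmon, equal to $\Re(z^{-n}+\eps z^p)$ in the shell. On
$\del B_R$ its first term has size $R^{-n}$, and its second term is a perfect
plasmon wave for that circle. At $\eta=R^{-n}$, one therefore expects a power
of about $\eps^2R^n$ from any source that excites $z^p$. A ripple of this kind
is compatible with reflection depth $t$ when $\eps$ is about $R^{-tn}$. The
resulting power $R^{(1-2t)n}$ is large precisely when $t<\frac12$.

The next lemma carries this out near any analytic core. The functions $P_n$ in
its proof play the part that Faber polynomials play in the usual proof of
Hilbert's lemniscate theorem.

\begin{lemma}\label{lem:lemniscate}
Let $0<t<s<s'\le1$, let $\Sigma\in\cC_{s'}$, and let $p\ge1$ be an integer.
For all large $n$ there are cores $\Sigma_n\in\cC_t$ and functions
$\cV_n\in\dot H^1$ with the following properties.
\begin{enumerate}
\item $\del\Sigma_n=\Theta_n(\T)$, where $\Theta_n\to\Psi$ in $C^\infty(\T)$.
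\item $\cV_n\to\bar z^p$ uniformly on $\del B_R$.
\item For the core $\Sigma_n$ and $\eta_n=\rho^{-n}$, we have
$Q_{\eta_n}(\cV_n)\le Cn^2\eta_n^{1-2s}$.
\end{enumerate}
Here $\Psi$ and $\rho$ belong to $\Sigma$, and $C$ does not depend on $n$.
\end{lemma}

\begin{proof}
Fix $t<t_1<t_2<s$, put $\eps_n=\rho^{-sn}$, and write
$\cA_\tau=\{\rho^{-\tau}<|w|<\rho^\tau\}$. The curves $\Gamma_\tau$ are now
defined for $-s'<\tau\le2$. Choose $\delta>0$ so small that
$\overline{D_{1+\delta}}\subset\C$.

\medskip\noindent\emph{Step 1. The function $U_n$.} Define
\[
  P_n(z)=\frac1{2\pi i}\oint_{\Gamma_{1+\delta}}
  \frac{\Phi(\zeta)^n}{\zeta-z}\,d\zeta .
\]
This function is holomorphic near $\overline{B_R}$. On the compact set
$K=\overline{B_R}\setminus D_{-t_2}$, Cauchy's formula gives
\begin{equation}\label{eq:faber}
  P_n=\Phi^n+r_n,\qquad
  r_n(z)=\frac1{2\pi i}\oint_{\Gamma_{-s}}
  \frac{\Phi(\zeta)^n}{\zeta-z}\,d\zeta,\qquad
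  |r_n|+|r_n'|\le C\eps_n .
\end{equation}
Hence $P_n=\Phi^n(1+O(\rho^{-(s-t_2)n}))$ on $K$. For large $n$, the function
\[
  U_n=\frac1{P_n}+\eps_nz^p
\]
is holomorphic near $K$, and
\begin{equation}\label{eq:U}
  w^nU_n(\Psi(w))=1+O(\rho^{-(s-t_2)n})\qquad\text{on }\cA_{t_2}.
\end{equation}

\smallskip\noindent\emph{Step 2. The core $\Sigma_n$.} With the principal
branch of the root, put
\[
  \lambda_n(w)=w\,\big(w^nU_n(\Psi(w))\big)^{-1/n}.
\]
Then $\lambda_n^{-n}=U_n\circ\Psi$, and $\lambda_n$ tends to the identity
uniformly on $\cA_{t_2}$. By Rouch\'e's theorem, for large $n$ every point of
$\cA_{t_1}$ has exactly one preimage under $\lambda_n$, counted with
multiplicity. Thus $\Theta_n=\Psi\circ\lambda_n^{-1}$ is holomorphic and
injective on $\cA_{t_1}$, and it converges uniformly to $\Psi$.

Let $\Sigma_n$ be the interior of $\Theta_n(\T)$. Property 1 holds by the
Cauchy estimates, and
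\begin{equation}\label{eq:lemn}
  |U_n|=1\qquad\text{on }\del\Sigma_n .
\end{equation}
By \eqref{eq:U}, $|\Phi|^n\to1$ uniformly on $\del\Sigma_n$. For large $n$,
this curve winds once around $D_{-t_2}$. It follows that the closure of the
new shell $\Omega_n=B_R\setminus\overline{\Sigma_n}$ lies in
$K\cap\{|\Phi|^n\ge\frac12\}$.

\smallskip\noindent\emph{Step 3. The core $\Sigma_n$ is $t$-reflecting.} Let
$\ell=\log|\Phi|/\log\rho$. Let $\ell_n$ be the corresponding function for
$\Omega_n$. It is harmonic, equals $0$ on $\del\Sigma_n$, and equals $1$ on
$\del B_R$. By the maximum principle,
\[
  \sup_{\Omega_n}|\ell_n-\ell|\le\sup_{\del\Sigma_n}|\ell|\to0 .
\]
Fix $t'\in(t,t_1)$. For large $n$, the set $\{z\in\Omega_n:\ell_n(z)<t\}$ is
therefore contained in $\Psi(\cA_{t'})$, and hence in $\Theta_n(\cA_{t_1})$.
The map $\Theta_n$ sends the part $|\zeta|>1$ of $\cA_{t_1}$ to the outside of
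$\del\Sigma_n$, and the part $|\zeta|<1$ into $\Sigma_n$. So
$\sigma(\Theta_n(\zeta))=\Theta_n(1/\bar\zeta)$ defines a map as in
\eqref{eq:schwarz}, and $\Sigma_n\in\cC_t$.

\smallskip\noindent\emph{Step 4. The comparison function.} On $\del\Sigma_n$
we have $|1/P_n|\ge1-\eps_nR^p\ge\frac12$. By the maximum principle,
$|P_n|\le2$ on $\overline{\Sigma_n}$. Therefore
\[
  Y_n=\frac{P_n}{1+\eps_nz^pP_n}
\]
is holomorphic near $\overline{\Sigma_n}$. Near $\del\Sigma_n$ it equals
$1/U_n$. By \eqref{eq:lemn}, $Y_n=\overline{U_n}$ on $\del\Sigma_n$.

By \eqref{eq:faber}, $|1/P_n|+|(1/P_n)'|\le Cn\rho^{-n}$ on $\del B_R$. By
\eqref{eq:extension}, the restriction of $1/\overline{P_n}$ to $\del B_R$ has
an extension $e_n$ with $\|e_n\|\le Cn\rho^{-n}$. We define
\[
  \eps_n\cV_n=\begin{cases}
    Y_n&\text{in }\Sigma_n,\\
    \overline{U_n}&\text{in }\Omega_n,\\
    \eps_nR^{2p}z^{-p}+e_n&\text{outside }B_R .
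  \end{cases}
\]
The traces agree on both interfaces, so $\cV_n\in\dot H^1$. On $\del B_R$ we
have $\cV_n=\bar z^p+O(\rho^{(s-1)n})$, which is property 2.

\smallskip\noindent\emph{Step 5. Estimate of the energy.} Since
$|\Phi|^n\ge\frac12$ on $\overline{\Omega_n}$, \eqref{eq:faber} gives
$|U_n'|\le Cn$ there. On $\del\Sigma_n$ we have $|Y_n'|=|U_n'|$, so
$|Y_n'|\le Cn$ in $\Sigma_n$ as well. Only $e_n$ contributes to $J\cV_n$. Thus
\[
  \|\cV_n\|\le Cn\rho^{sn},\qquad\|J\cV_n\|_{L^2}\le Cn\rho^{(s-1)n}.
\]
With $\eta_n=\rho^{-n}$, this is property 3.
\end{proof}

\subsection{Resonance at every distance}

We first check that Baire's theorem applies to $\cC_t$.

\begin{lemma}\label{lem:compact}
For $0<t\le1$, the space $\cC_t$ is locally compact. If $\Sigma_j\to\Sigma$ in
$\cC_t$, then suitable parametrizations of $\del\Sigma_j$ converge in
$C^\infty(\T)$ to a parametrization of $\del\Sigma$. In particular, the area
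of the symmetric difference $\Sigma_j\triangle\Sigma$ tends to zero.
\end{lemma}

\begin{proof}
In a small closed ball of $\cC_t$, all cores lie in $B_{R-d}$ and have
diameter at least $d$, for some $d>0$. Let $\Sigma_j$ be a sequence in such a
ball, with maps $\Psi_j$ and radii $\rho_j$.

By monotonicity of the modulus, $\rho_j\ge R/(R-d)$. We have $|\Psi_j|<R$ on
$\rho_j^{-t}<|w|<\rho_j$. If $\rho_j\to\infty$ along a subsequence, a further
subsequence of $\Psi_j$ would converge to a bounded holomorphic function on
$\C\setminus\{0\}$. This function would be constant, contrary to
$\operatorname{diam}\Psi_j(\T)\ge d$. So we may assume that
$\rho_j\to\rho\in(1,\infty)$.

On $1<|w|<\rho_j^2$, the map $\Psi_j$ omits $\overline{\Sigma_j}$. This set
contains three points at mutual distances at least $d/2$. By Montel's theorem,
a subsequence converges locally uniformly on $\rho^{-t}<|w|<\rho^2$ to a
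meromorphic function $\Psi$. It is not constant, so it is injective by
Hurwitz's theorem. Moreover $|\Psi|=R$ on $|w|=\rho$, and $|\Psi|<R$ for
$|w|<\rho$. Hence $\Psi$ is the conformal map of a core in $\cC_t$, and
$\Psi_j\to\Psi$ in $C^\infty(\T)$. This proves that the ball is compact.

If $\Sigma_j\to\Sigma$, every such limit is the conformal map of $\Sigma$,
which is unique up to a rotation of $w$. The remaining assertions follow.
\end{proof}

\begin{theorem}[Depth $t<\frac12$ $\implies$ Generically no critical radius]
\label{thm:generic}
Let $D=B_R$.
\begin{enumerate}
\item[(a)] Let $0<t<\frac12$. There is a dense $G_\delta$ subset of $\cC_t$
such that, for each core in it, every nontrivial source is resonant and
satisfies
\[
  \gamma(f)\ge1-2t .
\]
Equality holds whenever $F$ is harmonic in $D_{2-t}$.
\item[(b)] There is a dense $G_\delta$ subset of $\cS$ such that, for each
core in it, every nontrivial source satisfies $\gamma(f)=1$.
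\end{enumerate}
\end{theorem}

\noindent\textit{Remark.} Let $R>1$, and apply (a) near a disk $B_r$ with $r$
slightly less than $1$. By Lemma~\ref{lem:compact}, we obtain strictly convex,
real-analytic cores in $B_1$ that are arbitrarily $C^\infty$-close to $B_1$.
For these cores, every nonzero density with mean zero on every circle
$\del B_q$, $q>R$, is resonant.

\begin{proof}
\emph{Step 1. A family of open sets.} Let $p,j\ge1$ be integers and let
$0<\beta<1$. Denote by $\cU(p,\beta,j)$ the set of cores for which there exist
$\eta\in(0,1/j)$ and $\cV\in\dot H^1$ with
\begin{equation}\label{eq:open}
  \|\cV-\bar z^p\|_{L^2(\del B_R)}<1/j,\qquad Q_\eta(\cV)<\eta^\beta .
\end{equation}
If the core is changed from $\Sigma$ to $\Sigma'$, then $J\cV$ changes by at
most $2|\nabla\cV|\,{\bf 1}_{\Sigma\triangle\Sigma'}$. So \eqref{eq:open}
persists, with the same $\eta$ and $\cV$, when $\Sigma\triangle\Sigma'$ has
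small area. Hence $\cU(p,\beta,j)$ defines an open subset of $\cS$ and, by
Lemma~\ref{lem:compact}, of $\cC_t$.

\medskip\noindent\emph{Step 2a. Density in $\cC_t$ for $\beta<1-2t$.} Let
$\Sigma\in\cC_t$ and let $\delta>0$ be small. The core $D_\delta$ has the
conformal map $w\mapsto\Psi(\rho^\delta w)$, with outer radius
$\rho^{1-\delta}$. It is therefore $s'$-reflecting with
$s'=(t+\delta)/(1-\delta)>t$. It also tends to $\Sigma$ as $\delta\to0$.

Choose $s\in(t,s')$ with $1-2s>\beta$, and apply Lemma~\ref{lem:lemniscate} to
the core $D_\delta$. The resulting cores lie in $\cC_t$ and converge to
$D_\delta$. For large $n$ they belong to $\cU(p,\beta,j)$, because
$Cn^2\eta_n^{1-2s}<\eta_n^\beta$.

\smallskip\noindent\emph{Step 2b. Density in $\cS$ for $\beta<1$.} Analytic
embeddings are dense in $\cS$. If $g$ is one of them, its core satisfies
\eqref{eq:schwarz} for some depth $s'>0$. Choose $0<t<s<s'$ with $1-2s>\beta$,
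and apply Lemma~\ref{lem:lemniscate}. The embeddings
$\Theta_n\circ\Phi\circ g$ converge to $g$ in $C^\infty(\T)$, and they lie in
$\cU(p,\beta,j)$ for large $n$.

\medskip\noindent\emph{Step 3. Conclusion.} Put $\beta_*=1-2t$ in case (a) and
$\beta_*=1$ in case (b). Intersect the sets $\cU(p,\beta,j)$ over all $p$, all
$j$, and all rational $\beta\in(0,\beta_*)$. By Baire's theorem, the
intersection is a dense $G_\delta$ set. Fix a core in it and a nontrivial
source.

In $B_R$ write $\cF=\sum_{p\ge0}c_pz^p$. Some $c_p$ with $p\ge1$ is nonzero,
and for this $p$
\[
  \oint_{\del B_R}\bar z^p\,d\cF=2\pi i\,p\,c_pR^{2p}\ne0 .
\]
Fix a rational $\beta\in(0,\beta_*)$. For each $j$, take $\eta_j$ and $\cV_j$
as in \eqref{eq:open}. The integrals $\oint_{\del B_R}\cV_j\,d\cF$ converge to
the nonzero number above. By \eqref{eq:dual}, there is $c(f)>0$ such that
\[
  E_{\eta_j}\ge c(f)\,\eta_j^{-\beta}\qquad\text{for all large }j .
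\]
Since $\eta_j\to0$, the source is resonant and $\gamma(f)\ge\beta$. Letting
$\beta\to\beta_*$ gives $\gamma(f)\ge\beta_*$.

The opposite inequality is Theorem~\ref{thm:upper}(c) in case (a), when $F$ is
harmonic in $D_{2-t}$. In case (b) it follows from \eqref{eq:spectral}.
\end{proof}

\end{document}
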